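\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{rep}[1]{\renewcommand{\repname}{#1}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Refl}{\mathrm{Refl}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{Stationary reflection and the covering lemma for HOD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen Goldberg's HOD dichotomy to an exact analog of Jensen's covering
lemma. If $\kappa$ is $\omega_1$-strongly compact, then either every set of
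ordinals of cardinality at least $\kappa$ is contained in an ordinal definable set
of the same cardinality, or all sufficiently large regular cardinals are
$\omega$-strongly measurable in $\HOD$. The large cardinal can be replaced by the
simultaneous reflection of countably many stationary sets, so the dichotomy also
follows from Martin's Maximum. We show that reflection of finitely many sets is not
enough. We also obtain the strong covering lemma for $\HOD$ above a supercompact
cardinal and, outside one configuration, above a regular $\omega_1$-strongly compact
cardinal.
\end{abstract}

\section{Introduction}

Jensen's covering lemma \cite{Jensen} says that unless $L$ is very far from $V$,
it approximates uncountable sets of ordinals with no loss in cardinality.

\begin{thm*}[Jensen]
Exactly one of the following holds:
\begin{enumerate}[(1)]
\item Every uncountable set of ordinals is contained in a constructible set of the
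same cardinality.
\item $0^\#$ exists.
\end{enumerate}
\end{thm*}

Woodin \cite{Woodin} found that $\HOD$ obeys a similar dichotomy above an
extendible cardinal, and Goldberg \cite{Gol} lowered the hypothesis to a strongly
compact cardinal. To state his result, say that an inner model has the
\emph{$(\nu,\lambda)$-cover property} if each set of ordinals of size less than
$\nu$ is contained in an element of the model of size less than $\lambda$. When
$\nu=\lambda$, this is the \emph{$\lambda$-cover property}.

\begin{thm*}[Goldberg]
Let $\kappa$ be strongly compact. Exactly one of the following holds:
\begin{enumerate}[(1)]
\item $\HOD$ has the $\lambda$-cover property for every strong limit cardinal
$\lambda\geq\kappa$. Moreover, every singular $\lambda>\kappa$ is singular in $\HOD$
and satisfies $\lambda^{+\HOD}=\lambda^+$.
\item All sufficiently large regular cardinals are $\omega$-strongly measurable
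in $\HOD$.
\end{enumerate}
\end{thm*}

The negation of (2) is Woodin's \emph{$\HOD$ hypothesis}. Goldberg obtains the
second sentence of (1) assuming only that $\kappa$ is \emph{$\omega_1$-strongly
compact}, meaning that every $\kappa$-complete filter extends to a countably
complete ultrafilter.

This theorem does not give Jensen's conclusion. For sets of size
$\lambda\geq\kappa$, the bound on the size of the cover comes from a Vop\v{e}nka
algebra and exceeds $2^\lambda$ \cite[Proposition 2.5]{Gol}. In particular, it does
not say whether a set of size $\kappa$ has an ordinal definable cover of size
$\kappa$. Covering with no loss in cardinality is known above an extendible
cardinal, where $\HOD$ also has the approximation property; see
\cite{GolUL,GolSlides}. But the $\kappa$-approximation property can fail for $\HOD$
even when $\kappa$ is supercompact and the $\HOD$ hypothesis holds \cite{CFH,GOP}.

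Our main theorem gives Jensen's conclusion from the weaker of Goldberg's two
hypotheses.

\begin{rep}{Theorem \ref{thm:main}}
Let $\kappa$ be $\omega_1$-strongly compact. Exactly one of the following holds:
\begin{enumerate}[(1)]
\item Every set of ordinals of cardinality at least $\kappa$ is contained in an
ordinal definable set of ordinals of the same cardinality.
\item All sufficiently large regular cardinals are $\omega$-strongly measurable
in $\HOD$.
\end{enumerate}
If $\kappa$ is regular and (1) holds, then $\HOD$ also has the $\kappa$-cover
property.
\end{rep}

In fact no large cardinal is needed. It suffices that for all regular
$\delta\geq\kappa$, any countably many stationary subsets of $\delta$ consisting of
ordinals of cofinality $\omega$ reflect at a common point
(Theorem \ref{thm:dichotomy}). This brings the dichotomy down to the level at which
Jensen's theorem operates.

\begin{rep}{Theorem \ref{thm:mm}}
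Assume Martin's Maximum. Exactly one of the following holds:
\begin{enumerate}[(1)]
\item Every infinite set of ordinals is contained in an ordinal definable set of
ordinals of the same cardinality.
\item All sufficiently large regular cardinals are $\omega$-strongly measurable
in $\HOD$.
\end{enumerate}
\end{rep}

Section \ref{sec:small} treats the covering of small sets, following \cite{Gol}
closely. The main step is in Section \ref{sec:large}, where we pass from countable
sets to arbitrary ones by an argument in ZFC. Its closest precedent is a theorem of
Magidor \cite[Theorem 2.33]{AM}: an inner model of GCH that computes cofinalities
correctly and has the $\omega_1$-cover property has the $\lambda$-cover property
for all uncountable $\lambda$. Benhamou, Cummings, Goldberg, Hayut and Poveda
\cite{BCGHP} show that GCH cannot simply be dropped from this theorem, although by
work of Thei reported there it can be weakened to Shelah's Strong Hypothesis. They
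also prove that covering for $\HOD$ cannot first fail at a singular strong limit
cardinal of uncountable cofinality.

These results do not apply here. Long intervals of $\HOD$-cardinals above $\kappa$
may be collapsed, so the first failure of covering need not occur at a cardinal,
let alone a strong limit. Our argument assumes no agreement between the cardinals of
$V$ and $\HOD$. One special case is the following.

\begin{rep}{Corollary \ref{cor:gch}}
Suppose $\kappa$ is a regular uncountable cardinal, $\HOD$ satisfies GCH, and $\HOD$
has the $(\omega_1,\kappa)$-cover property. Then $\HOD$ has the $\lambda$-cover
property for all cardinals $\lambda\geq\kappa$.
\end{rep}

Section \ref{sec:dichotomy} proves the dichotomies. When $\kappa$ is strongly
compact, they apply to all the $\omega$-club amenable inner models of \cite{Gol}.
We then turn to strong covering, in which the cover is required to lie in a given
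club.

\begin{rep}{Theorem \ref{thm:strong}}
Assume the $\HOD$ hypothesis, and let $\kappa$ be a regular $\omega_1$-strongly
compact cardinal. Suppose that $\kappa$ is supercompact, or that $\kappa^+$ is not
the successor in $\HOD$ of a singular cardinal of $\HOD$. Then
$P_\lambda(\theta)\cap\HOD$ is stationary in $P_\lambda(\theta)$ for all regular
$\lambda\geq\kappa$ and all $\theta\geq\lambda$.
\end{rep}

We have not been able to remove the second sentence of this theorem. Finally,
Section \ref{sec:optimal} shows that the range $\lambda\geq\kappa$ cannot be
extended and that countable reflection cannot be weakened to finite reflection.

\section{Covering small sets}\label{sec:small}

\subsection{Strongly measurable cardinals}

Throughout, $N$ is an inner model of ZFC. Cardinality, cofinality and stationarity
are computed in $V$ unless we indicate otherwise. If $\lambda$ is a cardinal and
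$X\in N$, then $|X|<\lambda$ if and only if $|X|^N<\lambda$. We write
$P_\lambda(X)$ for the family of subsets of $X$ of size less than $\lambda$, ordered
by inclusion.

Let $\delta$ be an ordinal of uncountable cofinality, and let $S^\delta_\omega$ be
the set of ordinals below $\delta$ of cofinality $\omega$. Call $X\subseteq\delta$
\emph{positive in $\delta$} if $X\cap S^\delta_\omega$ is stationary. We use the
pressing down lemma in the following form: a regressive function on a stationary
subset of $\delta$ is bounded below $\delta$ on a stationary set.

Following \cite{Gol}, $N$ is \emph{$\omega$-club amenable} if for every such
$\delta$, the set $\{X\in N: X\text{ is positive in }\delta\}$ belongs to $N$.
Clearly $\HOD$ is $\omega$-club amenable. A regular uncountable cardinal $\delta$ is
\emph{$\omega$-strongly measurable} in such a model $N$ if for some $N$-cardinal
$\eta$ with $(2^\eta)^N<\delta$, no sequence of $\eta$ pairwise disjoint positive
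subsets of $\delta$ belongs to $N$. By Ulam's argument, $\delta$ is then measurable
in $N$ \cite[Section 2.1]{Gol}. We say that $N$ \emph{splits} if arbitrarily large
regular cardinals fail to be $\omega$-strongly measurable in $N$. Thus the $\HOD$
hypothesis says that $\HOD$ splits.

\subsection{Simultaneous reflection}

A set $S$ \emph{reflects at $\xi$} if $\cf(\xi)>\omega$ and $S\cap\xi$ is stationary
in $\xi$.

\begin{defn}
Let $\omega_1\leq\nu\leq\kappa$ be cardinals with $\kappa$ regular.
$\Refl(\nu,\kappa)$ states that for every regular $\delta\geq\kappa$, any fewer than
$\nu$ stationary subsets of $S^\delta_\omega$ reflect at a common $\xi<\delta$.
\end{defn}

\begin{lma}\label{lma:low}
Assume $\Refl(\nu,\kappa)$, and let $\delta$ be an ordinal with
$\cf(\delta)\geq\kappa$. Then any fewer than $\nu$ stationary subsets of
$S^\delta_\omega$ reflect at a common $\xi<\delta$ with $\cf(\xi)<\kappa$.
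\end{lma}
\begin{proof}
We argue by induction on $\delta$. Pulling the sets back along a continuous
increasing cofinal map $\cf(\delta)\to\delta$, we find a common reflection point
$\xi<\delta$. If $\cf(\xi)\geq\kappa$, apply the induction hypothesis to the
intersections of the sets with $\xi$.
\end{proof}

The next lemma is standard; compare \cite{BM}.

\begin{lma}\label{lma:uf}
Suppose $\nu\geq\omega_1$ and the regular cardinal $\delta$ carries a uniform
$\nu$-complete ultrafilter.
\begin{enumerate}[(1)]
\item Any fewer than $\nu$ stationary subsets of $S^\delta_\omega$ reflect at a
common $\xi<\delta$.
\item If $\langle T_i:i<\delta\rangle$ is a sequence of stationary subsets of
$S^\delta_\omega$ and $D\subseteq\delta$ is a club, then for some $\zeta\in D$,
there are unboundedly many $i<\zeta$ such that $T_i$ reflects at $\zeta$.
\end{enumerate}
\end{lma}
\begin{proof}
Let $j:V\to M$ be the ultrapower embedding and let
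$\delta_*=\sup j[\delta]<j(\delta)$. Since $j$ is continuous at ordinals of
cofinality $\omega$, the set $j[S]$ is stationary in $\delta_*$ whenever
$S\subseteq S^\delta_\omega$ is stationary. Hence $j(S)$ reflects at $\delta_*$ in
$M$. A family of size less than $\nu$ is sent by $j$ to its pointwise image, so (1)
follows by elementarity. So does (2), because $\delta_*\in j(D)$ and $j[\delta]$ is
unbounded in $\delta_*$.
\end{proof}

Thus $\Refl(\omega_1,\kappa)$ holds if $\kappa$ is regular and $\omega_1$-strongly
compact, and $\Refl(\kappa,\kappa)$ holds if $\kappa$ is strongly compact.

\subsection{Thin covering}

The following two lemmas are Goldberg's \cite[Lemma 2.7 and Theorem 2.8]{Gol}. We
include the proofs because we need the first under a weaker hypothesis, and we need
the sequence constructed in the second.

\begin{lma}\label{lma:cover}
Assume $\Refl(\nu,\kappa)$. If $N$ is $\omega$-club amenable and splits, then $N$
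has the $(\nu,\kappa)$-cover property.
\end{lma}
\begin{proof}
Let $\eta$ be an $N$-cardinal and let $a\in P_\nu(\eta)$. Since $N$ splits, there
are a regular $\delta\geq\kappa$ and a sequence
$\langle S_\alpha:\alpha<\eta\rangle\in N$ of pairwise disjoint positive subsets of
$\delta$. By Lemma \ref{lma:low}, the sets $S_\alpha\cap S^\delta_\omega$ for
$\alpha\in a$ reflect at some $\xi$ with $\cf(\xi)<\kappa$. The set
\[\sigma=\{\alpha<\eta:S_\alpha\cap\xi\text{ is positive in }\xi\}\]
contains $a$ and belongs to $N$. A club in $\xi$ of size $\cf(\xi)$ meets each of
the disjoint sets $S_\alpha$ with $\alpha\in\sigma$, so $|\sigma|<\kappa$.
\end{proof}

\begin{lma}\label{lma:weak}
Suppose $\kappa$ is regular and uncountable, and $N$ is $\omega$-club amenable with
the $(\omega_1,\kappa)$-cover property. Let $\rho\geq\kappa$ be regular in $N$. Then
$\cf(\rho)=|\rho|$. Moreover, $N$ contains a sequence
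$\langle\tau_\xi:\xi<\rho\rangle$ of elements of $P_\kappa(\rho)$ such that for each
$\alpha<\rho$, the set $\{\xi:\alpha\in\tau_\xi\}$ is positive in $\rho$.
\end{lma}
\begin{proof}
By the cover property, every ordinal of cofinality $\omega$ has $N$-cofinality less
than $\kappa$. In particular $\cf(\rho)>\omega$. Working in $N$, choose a club
$c_\xi\subseteq\xi$ of size less than $\kappa$ for each limit $\xi<\rho$ of
$N$-cofinality less than $\kappa$, and put $c_\xi=\emptyset$ for all other $\xi$.

Given $\alpha<\rho$, apply the pressing down lemma to
$\xi\mapsto\min(c_\xi\setminus\alpha)$. This shows that there is a least
$b(\alpha)<\rho$ such that $\{\xi:c_\xi\cap[\alpha,b(\alpha))\neq\emptyset\}$ is
positive. By amenability, $b\in N$. As $\rho$ is regular in $N$, there is a
continuous sequence $\langle\epsilon_\alpha:\alpha<\rho\rangle\in N$ of ordinals
below $\rho$ with $\epsilon_{\alpha+1}=b(\epsilon_\alpha)$. The sets
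\[\tau_\xi=\{\alpha<\rho:
c_\xi\cap[\epsilon_\alpha,\epsilon_{\alpha+1})\neq\emptyset\}\]
are as required.

If $D\subseteq\rho$ is a club of size $\cf(\rho)$, then
$\rho=\bigcup_{\xi\in D}\tau_\xi$. Since $\kappa$ is regular and $\rho\geq\kappa$,
it follows that $\cf(\rho)\geq\kappa$, and then that $|\rho|=\cf(\rho)$.
\end{proof}

We also need a bound on the number of covers.

\begin{defn}
$N$ has the \emph{thin $(\nu,\kappa)$-cover property} if for every $N$-regular
$\rho\geq\kappa$, there is a sequence $\langle\sigma_\xi:\xi<\rho\rangle\in N$ of
elements of $P_\kappa(\rho)$ such that every $a\in P_\nu(\rho)$ is contained in some
$\sigma_\xi$.
\end{defn}

\begin{prp}\label{prp:thin}
Assume $\Refl(\nu,\kappa)$. If $N$ is $\omega$-club amenable and splits, then $N$
has the thin $(\nu,\kappa)$-cover property.
\end{prp}
\begin{proof}
By Lemma \ref{lma:cover}, Lemma \ref{lma:weak} applies to $N$. Fix an $N$-regular
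$\rho\geq\kappa$, take $c_\xi$ and $\tau_\xi$ as in the proof of that lemma, and let
$\sigma_\xi=\bigcup_{\zeta\in c_\xi}\tau_\zeta$.

Suppose $a\in P_\nu(\rho)$. Since $\cf(\rho)\geq\kappa$, the sets
$\{\zeta\in S^\rho_\omega:\alpha\in\tau_\zeta\}$ for $\alpha\in a$ reflect at some
$\xi<\rho$ with $\cf(\xi)<\kappa$. The $N$-regular ordinal $\cf^N(\xi)$ has
cofinality less than $\kappa$, so it is less than $\kappa$ by
Lemma \ref{lma:weak}. Therefore $c_\xi$ is a club in $\xi$. It meets each of the
reflecting sets, and so $a\subseteq\sigma_\xi$.
\end{proof}

\section{Covering arbitrary sets}\label{sec:large}

This section is devoted to the following theorem of ZFC.

\begin{thm}\label{thm:zfc}
Let $\kappa$ be regular and uncountable, and let $N$ be an $\omega$-club amenable
model with the thin $(\nu,\kappa)$-cover property. Assume that either
\begin{enumerate}[(a)]
\item $\nu=\omega_1$ and $N=\HOD$, or
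\item $\nu=\kappa$.
\end{enumerate}
Then $N$ has the $\lambda$-cover property for every cardinal $\lambda\geq\kappa$.

More precisely, let $\lambda\geq\kappa$ be regular and let $\theta\geq\lambda$ be an
$N$-cardinal. Then $P_\lambda(\theta)$ has a cofinal subset $\mathcal P\in N$ with
$|\mathcal P|^N\leq\theta^{+N}$. If $\cf(\theta)\geq\lambda$, one can take
$|\mathcal P|^N\leq\theta$.
\end{thm}

The cover property at a singular $\lambda>\kappa$ follows from the cover property at
the regular cardinals in $[\kappa,\lambda)$, so it is enough to prove the second
paragraph. Fix a regular $\lambda\geq\kappa$, and call a set \emph{small} if its
cardinality is less than $\lambda$. \emph{For the rest of this section, $\gamma^+$
denotes the successor of $\gamma$ in $N$.} By Lemma \ref{lma:weak},
\begin{equation}\label{eq:cof}
\cf(\rho)\geq\lambda\quad\text{for every $N$-regular }\rho\geq\lambda.
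\end{equation}

\subsection{The induction}

We proceed by induction on the $N$-cardinal $\theta\geq\lambda$. For each ordinal
$\eta<\theta$, the induction hypothesis implies that $P_\lambda(\eta)\cap N$ is
cofinal in $P_\lambda(\eta)$. Hence any family that $N$ believes to be cofinal in
$P_\lambda(\eta)$ really is cofinal. We may therefore use the Axiom of Choice in $N$
to select such families for all $\eta<\theta$ at once, each of $N$-cardinality at
most $\eta^+$.

\medskip\noindent\textbf{Case 1: $\cf(\theta)\geq\lambda$.}
Every small subset of $\theta$ is bounded. Let $\mathcal P$ be the union of the
families just selected. Then $|\mathcal P|^N\leq\theta$.

\medskip
From now on assume $\cf(\theta)<\lambda$. By \eqref{eq:cof},
$\cf^N(\theta)<\lambda<\theta$, so $\theta$ is a singular cardinal of $N$. Put
$\delta=\theta^+$. Fix a sequence $\langle B_\beta:\beta<\theta\rangle\in N$ of
small subsets of $\theta$ such that for every $N$-cardinal
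$\gamma\in[\lambda,\theta)$, every small subset of $\gamma$ is contained in
$B_\beta$ for some $\beta<\gamma^+$. This is possible because the family selected
for $\gamma$ can be listed on the interval $[\gamma,\gamma^+)$. In particular, every
small bounded subset of $\theta$ is contained in some $B_\beta$.

\medskip\noindent\textbf{Case 2: $\cf(\theta)<\nu$.}
Let $\langle\sigma_\xi:\xi<\delta\rangle$ witness the thin cover property at
$\delta$. A small subset of $\theta$ is the union of fewer than $\nu$ bounded
pieces. Each piece is contained in some $B_\beta$, and the chosen indices $\beta$
all lie in a single $\sigma_\xi$. So we can take
\[\mathcal P=\Big\{\bigcup\nolimits_{\beta\in\sigma_\xi\cap\theta}B_\beta:
\xi<\delta\Big\}.\]

\medskip\noindent\textbf{Case 3: $\nu\leq\cf(\theta)<\lambda$.}
Now $\theta$ has uncountable cofinality in both $V$ and $N$. We apply in $N$
Shelah's representation theorem \cite[Theorem 2.23]{AM}: if $\theta$ is a singular
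cardinal of uncountable cofinality, then there is a club $C\subseteq\theta$ such
that $\prod_{\gamma\in C}\gamma^+$ has true cofinality $\theta^+$ modulo bounded
sets. Shrinking $C$ in $N$, we may assume that it is small and consists of limit
cardinals of $N$ above $\lambda$.

Let $\Pi=\prod_{\gamma\in C}\gamma^+$ be the product as computed in $V$. Write
$f<^*g$ if $f(\gamma)<g(\gamma)$ for all sufficiently large $\gamma\in C$. We then
have a sequence $\langle f_\alpha:\alpha<\delta\rangle\in N$ that is
$<^*$-increasing and $<^*$-cofinal in $\Pi\cap N$. Fix also a sequence
$\langle e_\zeta:\zeta<\theta\rangle\in N$ of injections
$e_\zeta:\zeta\to|\zeta|^N$. Note that if $\gamma\in C$ and $\zeta<\gamma^+$, then
$e_\zeta$ takes values below $\gamma$.

The following lemma is proved in Section \ref{sec:scale}.

\begin{lma}\label{lma:key}
For every $g\in\Pi$ there is $\alpha<\delta$ such that
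$\{\gamma\in C:g(\gamma)<f_\alpha(\gamma)\}$ is stationary in $\theta$.
\end{lma}

Granting the lemma, we finish as in the proofs of Silver's theorem and Magidor's
covering theorem. For $\alpha<\delta$ and $\beta<\theta$, let
\[P_{\alpha,\beta}=\bigcup\{B_\iota:\text{for some }\gamma\in C,\
\iota<f_\alpha(\gamma)\text{ and }e_{f_\alpha(\gamma)}(\iota)\in B_\beta\}.\]
This is a small union of small sets, so it is small. The family $\mathcal P$ of all
the $P_{\alpha,\beta}$ belongs to $N$ and has $N$-cardinality at most $\delta$.

Given a small $a\subseteq\theta$, choose $g\in\Pi$ with
$a\cap\gamma\subseteq B_{g(\gamma)}$ for all $\gamma\in C$, and let $\alpha$ be as
in Lemma \ref{lma:key}. The function
$\gamma\mapsto e_{f_\alpha(\gamma)}(g(\gamma))$ is defined and regressive on a
stationary set, so it is bounded on some unbounded $E\subseteq C$. Its values on $E$
form a small bounded subset of $\theta$, which is contained in some $B_\beta$. Then
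\[a=\bigcup_{\gamma\in E}(a\cap\gamma)\subseteq P_{\alpha,\beta}.\]
This completes the induction.

\subsection{The scale remains unbounded}\label{sec:scale}

If cardinals were preserved, Lemma \ref{lma:key} would follow from a counting
argument. Here $\delta$ may have the same cardinality as $\theta$, so we must count
inside $N$ instead. Assuming the lemma fails, we trap unboundedly many $f_\alpha$ in
a narrow set $Z$. The set $Z$ need not belong to $N$. However, the scale has
canonical limits at points of cofinality $\omega$, and almost all of these limits
are trapped too. Using them, $N$ can estimate how far each $f_\alpha$ is from $Z$
without knowing $Z$.

\begin{proof}[Proof of Lemma \ref{lma:key}]
Suppose the lemma fails for some function, and let $g$ be obtained by adding $1$ to
each of its values. Then
\begin{equation}\label{eq:bound}
\text{for every }f\in\Pi\cap N,\quad
f(\gamma)<g(\gamma)\text{ for club many }\gamma\in C.
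\end{equation}

For $\eta\in C$ and $X\subseteq\theta$, let
\[H_\eta(X)=\bigcup\{B_\beta:\text{for some }\zeta\in X,\
\beta<\zeta\text{ and }e_\zeta(\beta)<\eta\}.\]
The operation $H_\eta$ commutes with unions and increases with $\eta$. If $X\in N$
and $|X|^N\leq\eta$, then $H_\eta(X)\in N$ and $|H_\eta(X)|^N\leq\eta$.

Suppose $f\in\Pi\cap N$ and $\gamma\in C$. As $\gamma$ is a limit cardinal of $N$,
the image $f[C\cap\gamma]$ is a small subset of $\gamma$. Let $\hat f(\gamma)$ be
the least $\beta$ such that $f[C\cap\gamma]\subseteq B_\beta$. Then
$\hat f\in\Pi\cap N$.

Now suppose $h\in\Pi$ and $\hat f(\gamma)<h(\gamma)$ for club many $\gamma$. By
pressing down, there is a least $\eta\in C$ such that for unboundedly many
$\gamma\in C$,
\[\hat f(\gamma)<h(\gamma)\quad\text{and}\quad e_{h(\gamma)}(\hat f(\gamma))<\eta.\]
Call this ordinal $r(f,h)$. It does not change if $h$ is modified on a bounded set.
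For each $\gamma$ as displayed, we have
$f[C\cap\gamma]\subseteq B_{\hat f(\gamma)}\subseteq H_\eta(\ran h)$. Hence
\begin{equation}\label{eq:trap}
\ran f\subseteq H_{r(f,h)}(\ran h).
\end{equation}

\medskip\noindent\emph{Step 1: the set $Z$.}
By \eqref{eq:bound}, $r(f_\alpha,g)$ is defined for all $\alpha<\delta$. Since
$|C|<\lambda\leq\cf(\delta)$, there is $\eta_0\in C$ such that
\[K=\{\alpha<\delta:r(f_\alpha,g)=\eta_0\}\]
is unbounded in $\delta$. By \eqref{eq:trap},
$\ran f_\alpha\subseteq H_{\eta_0}(\ran g)$ for all $\alpha\in K$.

For each $\gamma\in C$, the set $g[C\cap\gamma]$ is a small subset of $\gamma$, so
it is contained in a small set $A_\gamma\in N$ with $A_\gamma\subseteq\theta$. Let
$Z_\gamma$ be the closure of $H_{\eta_0}(A_\gamma)$ in the order topology of
$\theta$. Then $Z_\gamma\in N$ and $|Z_\gamma|^N\leq\eta_0$. Put
$Z=\bigcup_{\gamma\in C}Z_\gamma$. We need two facts about this set:
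\begin{enumerate}[(i)]
\item If $\alpha_n\in K$ for $n<\omega$ and $\gamma\in C$, then
$\sup_n f_{\alpha_n}(\gamma)\in Z$.
\item If $\eta,\gamma\in C$ and $\eta_0\leq\eta\leq\gamma$, then
$H_\eta(Z)\cap\gamma^+$ is bounded in $\gamma^+$.
\end{enumerate}
For (i), note that since $\cf(\theta)>\omega$, any countable subset of
$H_{\eta_0}(\ran g)$ is contained in a single set $H_{\eta_0}(A_{\gamma'})$. Its
supremum then lies in $Z_{\gamma'}$. For (ii), write
$H_\eta(Z)=\bigcup_{\gamma'\in C}H_\eta(Z_{\gamma'})$. Each term is a set in $N$ of
$N$-cardinality at most $\gamma$, so its intersection with $\gamma^+$ is bounded.
There are fewer than $\lambda$ terms, and $\cf(\gamma^+)\geq\lambda$ by
\eqref{eq:cof}.

\medskip\noindent\emph{Step 2: limits of the scale.}
Let $\xi\in S^\delta_\omega$. Call $h\in\Pi$ a \emph{limit at $\xi$} if there is an
increasing sequence $\langle\alpha_n:n<\omega\rangle$ cofinal in $\xi$ such that
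\[h(\gamma)=\sup_n f_{\alpha_n}(\gamma)
\quad\text{for all sufficiently large }\gamma\in C.\]
Limits exist by \eqref{eq:cof}. Any two limits at $\xi$ agree outside a bounded set.
Indeed, any two cofinal sequences are interleaved, this is witnessed by countably
many instances of $<^*$, and $\cf(\theta)>\omega$.

Fix $\alpha<\delta$, and choose $\alpha'<\delta$ with $\hat f_\alpha<^*f_{\alpha'}$.
If $\xi\in S^\delta_\omega$ is above $\alpha'$ and $h$ is a limit at $\xi$, then
$\hat f_\alpha<^*h$. So $r(f_\alpha,h)$ is defined, and it does not depend on the
choice of $h$. Denote it by $r(\alpha,\xi)$. Since $|C|<\cf(\delta)$, we may define
\[J(\alpha)=\min\{\eta\in C:r(\alpha,\xi)=\eta
\text{ for stationarily many }\xi\in S^\delta_\omega\}.\]

\medskip\noindent\emph{Step 3: $J$ belongs to $N$.}
The definition of $J$ mentions only $C$ and the sequences of $f_\alpha$, $B_\beta$
and $e_\zeta$, all of which belong to $N$. It does not mention $g$, $K$ or $Z$. So
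under hypothesis (a), $J\in\HOD=N$.

Under hypothesis (b), we have $\cf(\theta)\geq\kappa$. Working in $N$, for each
limit $\xi<\delta$ with $\cf^N(\xi)<\kappa$, choose a cofinal $c_\xi\subseteq\xi$ of
size less than $\kappa$, and let
$h_\xi(\gamma)=\sup_{\alpha\in c_\xi}f_\alpha(\gamma)$. By the cover property,
$h_\xi$ is defined for every $\xi\in S^\delta_\omega$. For such $\xi$, choose an
increasing sequence $\langle\alpha_n:n<\omega\rangle$ cofinal in $c_\xi$. Each
$f_\alpha$ with $\alpha\in c_\xi$ is $<^*$ some $f_{\alpha_n}$. As
$|c_\xi|<\cf(\theta)$, all these inequalities hold on a common final segment of $C$.
Thus $h_\xi$ is a limit at $\xi$. The function
$(\alpha,\xi)\mapsto r(f_\alpha,h_\xi)$ belongs to $N$, and $J(\alpha)$ is the least
$\eta$ for which $\{\xi:r(f_\alpha,h_\xi)=\eta\}$ is positive in $\delta$. By
amenability, $J\in N$.

\medskip\noindent\emph{Step 4: the contradiction.}
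We claim that for every $\alpha<\delta$,
\begin{equation}\label{eq:J}
\ran f_\alpha\subseteq H_{J(\alpha)}(Z).
\end{equation}
The limit points of $K$ form a club in $\delta$, so one of them is an ordinal
$\xi\in S^\delta_\omega$ with $r(\alpha,\xi)=J(\alpha)$. Choose an increasing
sequence of ordinals $\alpha_n\in K$ cofinal in $\xi$, and let $h$ be the pointwise
supremum of the $f_{\alpha_n}$. Then $h$ is a limit at $\xi$, and
$\ran h\subseteq Z$ by (i). Now \eqref{eq:J} follows from \eqref{eq:trap}.

Since $J\in N$ and $\delta$ is regular in $N$, there is $\eta\geq\eta_0$ in $C$ such
that the set $I=\{\alpha<\delta:J(\alpha)\leq\eta\}$ is unbounded in $\delta$.
Crucially, $I\in N$. For $\gamma\in C$, let
\[F(\gamma)=\sup_{\alpha\in I}f_\alpha(\gamma)\quad\text{if }\gamma\geq\eta,
\qquad F(\gamma)=0\quad\text{otherwise}.\]
Then $F\in N$. By \eqref{eq:J} and (ii), $F(\gamma)<\gamma^+$ for all $\gamma\in C$,
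so $F\in\Pi\cap N$. Therefore $F<^*f_\alpha$ for some $\alpha\in I$, contrary to the
definition of $F$.
\end{proof}

This completes the proof of Theorem \ref{thm:zfc}.

\begin{cor}\label{cor:gch}
Suppose $\kappa$ is a regular uncountable cardinal, $\HOD$ satisfies GCH, and $\HOD$
has the $(\omega_1,\kappa)$-cover property. Then $\HOD$ has the $\lambda$-cover
property for all cardinals $\lambda\geq\kappa$.
\end{cor}
\begin{proof}
In $\HOD$, $\rho^{<\kappa}=\rho$ for all regular $\rho\geq\kappa$. So $\HOD$ has the
thin $(\omega_1,\kappa)$-cover property.
\end{proof}

\section{The HOD dichotomy}\label{sec:dichotomy}

\subsection{Jensen covering}

Cardinal successors are once again computed in $V$.

\begin{thm}\label{thm:dichotomy}
Let $\kappa$ be regular and uncountable. Assume that either
\begin{enumerate}[(a)]
\item $\Refl(\omega_1,\kappa)$ holds and $N=\HOD$, or
\item $\Refl(\kappa,\kappa)$ holds and $N$ is $\omega$-club amenable.
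\end{enumerate}
Then exactly one of the following holds:
\begin{enumerate}[(1)]
\item $N$ has the $\lambda$-cover property for every cardinal $\lambda\geq\kappa$.
\item All sufficiently large regular cardinals are $\omega$-strongly measurable
in $N$.
\end{enumerate}
\end{thm}
\begin{proof}
If (2) fails, then $N$ splits, and (1) follows from Proposition \ref{prp:thin} and
Theorem \ref{thm:zfc}.

Conversely, assume (1) and let $\lambda>\kappa$ be singular. If
$\lambda^{+N}<\lambda^+$, then $\lambda^{+N}$ has a cofinal subset of size less than
$\lambda$. By (1) it has such a subset in $N$, which is impossible. So $\lambda^+$
is a successor cardinal of $N$ and is not measurable there. Hence (2) fails.
\end{proof}

In particular, if $\kappa$ is strongly compact, the dichotomy holds for every
$\omega$-club amenable model.

\begin{thm}\label{thm:main}
Let $\kappa$ be $\omega_1$-strongly compact. Exactly one of the following holds:
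\begin{enumerate}[(1)]
\item Every set of ordinals of cardinality at least $\kappa$ is contained in an
ordinal definable set of ordinals of the same cardinality.
\item All sufficiently large regular cardinals are $\omega$-strongly measurable
in $\HOD$.
\end{enumerate}
If $\kappa$ is regular and (1) holds, then $\HOD$ also has the $\kappa$-cover
property.
\end{thm}
\begin{proof}
Statement (1) says that $\HOD$ has the $\lambda$-cover property for all
$\lambda\geq\kappa^+$. By Lemma \ref{lma:uf}, $\Refl(\omega_1,\kappa^+)$ holds, so
the dichotomy is an instance of Theorem \ref{thm:dichotomy}. If $\kappa$ is regular,
then $\Refl(\omega_1,\kappa)$ holds as well, and a second application of that theorem
gives the last sentence.
\end{proof}

\begin{thm}\label{thm:mm}
Assume Martin's Maximum. Exactly one of the following holds:
\begin{enumerate}[(1)]
\item Every infinite set of ordinals is contained in an ordinal definable set of
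ordinals of the same cardinality.
\item All sufficiently large regular cardinals are $\omega$-strongly measurable
in $\HOD$.
\end{enumerate}
\end{thm}
\begin{proof}
Foreman, Magidor and Shelah \cite{FMS} derive the following from Martin's Maximum,
in the course of proving that $\delta^{\omega_1}=\delta$ for regular
$\delta\geq\omega_2$. If $\delta\geq\omega_2$ is regular and
$\langle T_i:i<\omega_1\rangle$ is a sequence of stationary subsets of
$S^\delta_\omega$, then there is $\xi<\delta$ of cofinality $\omega_1$ such that
every $T_i$ reflects at $\xi$ and $\bigcup_iT_i$ contains a club in $\xi$.

Thus Theorem \ref{thm:dichotomy} applies with $\kappa=\omega_2$. It remains to cover
countable sets when (2) fails, and for this we use the coding argument of
\cite{FMS}. Let $a\subseteq\eta$ be countable and nonempty. Take a regular
$\delta\geq\omega_2$ and a sequence $\langle S_\alpha:\alpha<\eta\rangle\in\HOD$ of
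pairwise disjoint stationary subsets of $S^\delta_\omega$. Apply the statement above
to a list, with repetitions, of $\{S_\alpha:\alpha\in a\}$. For the resulting $\xi$,
we have $a=\{\alpha<\eta:S_\alpha\text{ reflects at }\xi\}$, so $a$ is itself
ordinal definable.
\end{proof}

\subsection{Strong covering}

Shelah \cite{Shelah} proved that if $\kappa$ is regular and an inner model has the
$\kappa$-cover and $\kappa^+$-cover properties and computes $\kappa^+$ correctly,
then it satisfies strong $\kappa$-covering. Theorem \ref{thm:main} supplies the two
cover properties, but $\HOD$ need not compute $\kappa^+$ correctly. In most cases
reflection can take the place of that assumption. By a \emph{filtration} of a set of
size at most $\kappa$, we mean a continuous $\subseteq$-increasing $\kappa$-sequence
of sets of size less than $\kappa$ whose union is the given set.

\begin{thm}\label{thm:strong}
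Assume the $\HOD$ hypothesis, and let $\kappa$ be a regular $\omega_1$-strongly
compact cardinal. Suppose that $\kappa$ is supercompact, or that $\kappa^+$ is not
the successor in $\HOD$ of a singular cardinal of $\HOD$. Then
$P_\lambda(\theta)\cap\HOD$ is stationary in $P_\lambda(\theta)$ for all regular
$\lambda\geq\kappa$ and all $\theta\geq\lambda$.
\end{thm}
\begin{proof}
Lemma \ref{lma:weak} and Theorem \ref{thm:zfc} apply to $\HOD$. We first treat
$\lambda=\kappa$, under each of the two hypotheses in turn.

\medskip\noindent\emph{The supercompact case.}
For $\lambda=\kappa$, this is the argument of Solovay and Woodin
\cite{Woodin,Gol}. Let $\rho\geq\theta$ be regular, let
$\langle\tau_\xi:\xi<\rho\rangle$ be as in Lemma \ref{lma:weak}, and let $j:V\to M$
witness that $\kappa$ is $\rho$-supercompact. Put $\rho_*=\sup j[\rho]$. The set
$j[\rho]$ is $\omega$-closed and unbounded in $\rho_*$, and
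$j(\tau)_{j(\xi)}=j[\tau_\xi]$ for all $\xi<\rho$. It follows that in $M$,
\[j[\rho]=\{\beta:\{\xi<\rho_*:\beta\in j(\tau)_\xi\}
\text{ is positive in }\rho_*\}.\]
Hence $j[\theta]\in\HOD^M$. So $P_\kappa(\theta)\cap\HOD$ belongs to a normal fine
ultrafilter, and it is stationary.

\medskip\noindent\emph{The other case.}
Let $\rho\in[\kappa,\kappa^+)$ be regular in $\HOD$, so that $\cf(\rho)=\kappa$. Let
$\langle X_i:i<\kappa\rangle$ be a filtration of $\rho$. We claim that
$X_\zeta\in\HOD$ for stationarily many $\zeta<\kappa$.

By Theorem \ref{thm:zfc}, there is a sequence
$\langle B_\alpha:\alpha<\rho\rangle\in\HOD$ listing a cofinal subset of
$P_\kappa(\rho)$. With $\tau_\xi$ as in Lemma \ref{lma:weak}, put
$Y_\xi=\bigcup_{\alpha\in\tau_\xi}B_\alpha$. Let $\langle\xi_k:k<\kappa\rangle$ be
continuous, increasing and cofinal in $\rho$. Then for each $i<\kappa$, the set
\[T_i=\{k\in S^\kappa_\omega:X_i\subseteq Y_{\xi_k}\}\]
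is stationary. By Lemma \ref{lma:uf}(2), any club in $\kappa$ contains some $\zeta$
such that $Y_{\xi_k}\subseteq X_\zeta$ for all $k<\zeta$, and $T_i$ reflects at
$\zeta$ for unboundedly many $i<\zeta$. For such $\zeta$,
\[X_\zeta=\{\alpha<\rho:\{\xi<\xi_\zeta:\alpha\in Y_\xi\}
\text{ is positive in }\xi_\zeta\}.\]
The inclusion from left to right holds by reflection. The reverse inclusion holds
because $\{\xi_k:k<\zeta\}$ is a club in $\xi_\zeta$. Thus $X_\zeta\in\HOD$, proving
the claim.

Now let $\mathcal C\subseteq P_\kappa(\theta)$ be a club. Using the $\kappa$-cover
property, build a continuous increasing sequence $\langle M_i:i<\kappa\rangle$ in
$\mathcal C$ and sets $A_i\in\HOD$ with $M_i\subseteq A_i\subseteq M_{i+1}$. Let
$M=\bigcup_iM_i$. By the $\kappa^+$-cover property, $M$ is contained in a set
$W\in\HOD$ of size $\kappa$. Our hypothesis on $\kappa^+$ implies that in $\HOD$,
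the set $W$ injects into some $\HOD$-regular $\rho\in[\kappa,\kappa^+)$. By the
claim, $W$ has a filtration $\langle W_i:i<\kappa\rangle$ with $W_\zeta\in\HOD$ for
stationarily many $\zeta$. Two filtrations of $M$ agree on a club, so we may choose
such a $\zeta$ with $W_\zeta\cap M=M_\zeta$. Since
$M_\zeta\subseteq A_\zeta\subseteq M$, we get
$M_\zeta=W_\zeta\cap A_\zeta\in\mathcal C\cap\HOD$.

\medskip\noindent\emph{Arbitrary $\lambda$.}
Let $\mathcal C\subseteq P_\lambda(\theta)$ be a club, and let
$\langle B_\alpha:\alpha<\theta'\rangle\in\HOD$ enumerate
$P_\lambda(\theta)\cap\HOD$. By the $\lambda$-cover property, for all
$\alpha,\beta<\theta'$ there are $Y_{\alpha,\beta}\in\mathcal C$ and
$G(\alpha,\beta)<\theta'$ such that
\[B_\alpha\cup B_\beta\subseteq Y_{\alpha,\beta}\subseteq B_{G(\alpha,\beta)}.\]
By the case $\lambda=\kappa$, some nonempty $x\in P_\kappa(\theta')\cap\HOD$ is
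closed under $G$. The set $\bigcup_{\alpha\in x}B_\alpha$ belongs to $\HOD$. It is
also the union of $\{Y_{\alpha,\beta}:\alpha,\beta\in x\}$, a directed subset of
$\mathcal C$ of size less than $\lambda$, so it belongs to $\mathcal C$.
\end{proof}

\section{Optimality}\label{sec:optimal}

\subsection{The thresholds}

Goldberg, Osinski and Poveda \cite{GOP} show that if the second alternative of the
dichotomy is consistent with a supercompact cardinal $\kappa$, then the point at
which it takes effect can be pushed arbitrarily far above $\kappa$. So the words
``sufficiently large'' cannot be removed.

The threshold in the first alternative cannot be lowered either. Write
$V=\mathrm{gHOD}$ for the assertion that every set belongs to the $\HOD$ of every
set generic extension \cite{FHR}. Suppose this holds, $\kappa$ is supercompact, and
$\lambda<\kappa$ is uncountable. Add a Prikry sequence to a measurable cardinal
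between $\lambda$ and $\kappa$. Then $\kappa$ remains supercompact, and by
homogeneity the $\HOD$ of the extension is $V$. In the extension, the $\HOD$
hypothesis holds and the $\lambda$-cover property fails. Far more drastic failures
of covering below a supercompact cardinal are constructed in \cite{GOP,JKP}.

\subsection{Finite reflection}

We show that Theorem \ref{thm:dichotomy} becomes false if ``countably many'' is
replaced by ``finitely many'' in its reflection hypothesis. The argument adapts the
analysis of reflection in Prikry extensions due to Cummings, Foreman and Magidor
\cite{CFM}. The assumptions below can be arranged from a supercompact cardinal with
infinitely many measurable cardinals above it, by Laver's preparation followed by
McAloon coding above the measurables.

\begin{prp}
Suppose $V=\mathrm{gHOD}$, $\kappa$ is strongly compact, and there are infinitely
many measurable cardinals above $\kappa$. Then there is a cofinality preserving
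generic extension in which the following hold:
\begin{enumerate}[(1)]
\item For every regular $\delta\geq\kappa$, any finitely many stationary subsets of
$S^\delta_\omega$ reflect at a common $\xi<\delta$.
\item The $\HOD$ hypothesis holds.
\item $\HOD$ does not have the $(\omega_1,\kappa)$-cover property.
\end{enumerate}
\end{prp}
\begin{proof}
Let $\kappa<\kappa_0<\kappa_1<\cdots$ be measurable, with supremum $\theta$ and
normal measures $U_n$. Force with the diagonal Prikry forcing
\cite[Section 1.3]{Gitik}. A condition consists of a stem
$s\in\prod_{n<m}\kappa_n$ and sets $A_n\in U_n$ for $n\geq m$. This forcing adds no
bounded subsets of $\theta$ and is $\theta^+$-cc, so it preserves cofinalities. Any
fewer than $\kappa$ conditions with the same stem have a common extension.

Any two conditions have extensions that differ only in their stems, and these
extensions have isomorphic cones. Hence $\HOD^{V[G]}\subseteq V$, and equality holds
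because $V=\mathrm{gHOD}$. Successor cardinals are then not measurable in
$\HOD^{V[G]}$, which gives (2). The generic sequence eventually avoids every set in
$V$ of size less than $\theta$, which gives (3).

For $\delta<\theta$, statement (1) is inherited from $V$. Suppose $\delta>\theta$
and $p$ forces that $\dot S_0,\dots,\dot S_{k-1}$ are stationary subsets of
$S^\delta_\omega$. For a stem $s$ and $l<k$, let $S_l(s)$ be the set of $\alpha$
such that some $q\leq p$ with stem $s$ forces $\alpha\in\dot S_l$.

We claim that for some $s$, all the sets $S_l(s)$ are stationary. Let $G$ be generic
with $p\in G$, and let $s_n$ consist of the first $n$ terms of the generic sequence.
Each element of $\dot S_l^G$ belongs to $S_l(s_n)$ for all sufficiently large $n$.
Since $\cf(\delta)>\omega$, there is $n_l$ such that
$\bigcap_{n\geq n_l}S_l(s_n)$ is stationary in $V[G]$. So $s=s_n$ works for any
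$n\geq\max_l n_l$.

By Lemma \ref{lma:low} in $V$, the sets $S_l(s)$ reflect at some $\xi<\delta$ with
$\cf(\xi)<\kappa$. Fix a club $c\subseteq\xi$ of ordertype $\cf(\xi)$. For each
$l<k$ and $\alpha\in c\cap S_l(s)$, choose a condition below $p$ with stem $s$
forcing $\alpha\in\dot S_l$. A common extension of these conditions forces
$c\cap S_l(s)\subseteq\dot S_l$ for all $l<k$. No subsets of $\cf(\xi)$ are added,
so it forces that every $\dot S_l$ reflects at $\xi$. By density, (1) holds.
\end{proof}

\subsection{Questions}

Two gaps remain. The first concerns the restriction in Theorem \ref{thm:strong}.

\begin{qst}
Assume the $\HOD$ hypothesis, and let $\kappa$ be strongly compact. Must
$P_\kappa(\theta)\cap\HOD$ be stationary even when $\kappa^+$ is the successor in
$\HOD$ of a singular cardinal of $\HOD$?
\end{qst}

The second concerns other inner models. Step 3 in the proof of Lemma \ref{lma:key}
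is the only place where Theorem \ref{thm:main} uses more about $\HOD$ than its
$\omega$-club amenability.

\begin{qst}
Does Theorem \ref{thm:main} hold for every $\omega$-club amenable model when
$\kappa$ is $\omega_1$-strongly compact but not strongly compact?
\end{qst}

\end{document}
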